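# Incremental All-Pairs Reachability and 2-Reachability under a Failure in Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an incremental data structure that represents the cuts of size one between all ordered pairs of vertices of a directed graph. It processes $m$ edge insertions in a graph with $n$ vertices in $O(mn\log^3 n)$ total time. After each insertion it tests in $O(\log n)$ time whether a vertex $u$ still reaches a vertex $v$ when a given vertex or edge fails. It also lists all the vertices or edges that separate $u$ from $v$ in optimal time. Thus all $n$ dominator trees can be maintained implicitly within a polylogarithmic factor of the known bound for one dominator tree, or for plain transitive closure. The best previous bound we know with such query times is $O(mn^2)$. The data structure is randomized and its answers are always correct. Under the online matrix-vector conjecture, its update time is optimal up to subpolynomial factors.

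## 1 Introduction

An *incremental* graph algorithm answers queries about a graph while edges are inserted into it, and is measured by its total update time. This paper concerns queries about the effect of one failure on a directed graph (digraph).

Let $G=(V,E)$ be a simple digraph with $n$ vertices. It is initially empty and has $m\ge n$ edges after the last insertion. We write $G\setminus z$ for $G$ with the vertex or edge $z$ removed. Suppose that $u$ reaches $v$. An edge, or a vertex other than $u$ and $v$, *separates $u$ from $v$* if it lies on every path from $u$ to $v$. The separating vertices are the internal vertices of the path from $u$ to $v$ in the dominator tree rooted at $u$.

Georgiadis, Italiano and Parotsidis [11] showed how to maintain, in $O(mn)$ total time, the effect of any single failure on *strong* connectivity. Their structure rests on two dominator trees per strongly connected component. If a failure leaves $u$ and $v$ in different components, it does not tell whether $u$ still reaches $v$, and in an acyclic graph it carries no information. The general question depends on all $n$ dominator trees.

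**Our Results.** We answer the general question in almost the same total update time, $O(mn\log^3 n)$. After each insertion, for any vertices $u,v$ and any vertex or edge $z$, we can do the following.

1. Test whether $u$ reaches $v$ in $G\setminus z$, in $O(\log n)$ time.
2. List in order the $k$ vertices (resp., edges) that separate $u$ from $v$, in $O(k+1)$ time.
3. Test whether there are two edge-disjoint (resp., internally vertex-disjoint) paths from $u$ to $v$, in $O(1)$ time.
4. Find the parent of $v$ in the dominator tree rooted at $u$ in $O(\log n)$ time, and a nearest common ancestor in that tree in $O(\log^2 n)$ time.
5. Report a simple path from $u$ to $v$ in $G\setminus z$, if one exists, in $O(\log^3 n)$ time per edge.

The time bounds hold with high probability (Theorem 5.3). Asking (1) or (2) in both directions answers the pairwise strong connectivity queries of [11]. The dominator trees must be kept implicit: they can undergo $\Omega(n^3)$ parent changes even when $m=O(n)$ (Section 6), while our total time in that case is $O(n^2\log^3 n)$.

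We treat one failure at a time. Unlike [11], we use randomization and $O(mn\log n)$ space. We do not settle the problem, highlighted in [11], of maintaining a depth-first search tree of a general digraph under insertions.

**Related Work.** Italiano [14] maintains transitive closure under insertions in $O(mn)$ total time. The same bound is known for one dominator tree [9] and for the 2-edge-connected components [10]. The latter was recently improved to $O(n^2\log n)$ [6].

For all pairs, running [9] from every vertex costs $O(mn^2)$. So does the dynamic matrix inverse of Sankowski [19] with constant query time. Its variants with slower queries still have superlinear update time.

In the static setting, King and Sagert [16] answer query (1) for edge failures in acyclic graphs. Georgiadis, Graf, Italiano, Parotsidis and Uznański [7] compute all dominator trees of any digraph in $O(n^\omega\log n)$ time, and planar digraphs admit oracles of near-linear size [15]. Static oracles for several failures appear in [1, 3]. In the decremental setting, $O(mn\log n)$ total time is known for one dominator tree [8].

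**Our Technical Contributions.** We assign random ranks, and store for each pair $(u,v)$ only its separator of highest rank. Insertions only remove separators, so this entry changes $O(\log n)$ times. The remaining separators can be recovered from the entries of other pairs.

The main task is to maintain the $n$ entries of one source in near-linear total time, without maintaining its dominator tree. We show that these entries form a tree of logarithmic height, the *record tree*, which inherits the basic structural property of dominator trees. This lets us find the entries that change at a cost proportional to their in-degrees, up to polylogarithmic factors.

Several ingredients are borrowed. Splitting a pair at a known separator is used in [7], and the search tree that results here is a treap [20]. Random priorities appear in the static sensitivity oracle of Bernstein and Karger [2] and in Cohen's least-element lists [4]. That a random representative seldom changes is a familiar argument in dynamic algorithms; see [18]. Our auxiliary graph is in the spirit of the derived graphs of Georgiadis and Tarjan [12].

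## 2 Dominator trees and random ranks

In a rooted tree $T$, every vertex is an ancestor and a descendant of itself, and $T(v)$ is the set of descendants of $v$.

**Dominator trees.** A *flow graph* is a digraph with a start vertex $s$ that reaches every vertex. A vertex $z$ *dominates* $v$ if every path from $s$ to $v$ contains $z$, and does so *properly* if also $z\ne v$. Let $D(z)$ be the set of vertices dominated by $z$. We use four standard facts.

- **(D1)** The dominators of $v$ occur in the same order on every simple path from $s$ to $v$. If $z$ is one of them, the proper dominators of $z$ are those that precede it.
- **(D2)** If $z$ properly dominates $x$ and $(u,x)$ is an edge, then $z$ dominates $u$.
- **(D3)** If $z$ dominates $v$, there is a path from $z$ to $v$ inside $D(z)$.
- **(D4)** An insertion never gives an existing vertex a new dominator.

The dominator tree of a flow graph with $N$ vertices and $M$ edges can be computed in $O(M\log N)$ time [17].

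**Random ranks.** In Sections 3 and 4 we consider a growing flow graph with at most $N$ vertices. Some vertices are *marked*; these are the ones allowed to fail. Each marked vertex receives an independent random *rank* of $\Theta(\log N)$ bits. Ties are broken by vertex name. They have polynomially small probability, so the analysis treats the order of the ranks as a uniformly random permutation.

The start vertex always counts as marked, with rank $-\infty$. For now we assume that the insertions are independent of the ranks. "With high probability" means with probability at least $1-N^{-c}$, for any desired constant $c$.

A *left-to-right maximum* of a sequence is an element that outranks all earlier ones.

**Lemma 2.1.** *A sequence of distinct marked vertices, chosen independently of the ranks, has $O(\log N)$ left-to-right maxima with high probability.*

*Proof.* Leave out $s$, which contributes at most one. The $i$-th element is a left-to-right maximum with probability $1/i$, and these events are independent. Apply a Chernoff bound. ∎

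## 3 The record tree

For $v\ne s$, let $t(v)$ be the marked proper dominator of $v$ of highest rank. The *record tree* $T$ is the tree rooted at $s$ in which the parent of $v$ is $t(v)$. A vertex $z$ is a *record* if $z=s$, or if $z$ is marked and outranks $t(z)$.

**Lemma 3.1.** *The proper ancestors of $v$ in $T$ are exactly the records that properly dominate $v$. In particular, $t(v)$ is a record, and $T(z)=D(z)$ for every record $z$.*

*Proof.* Let $s=z_0,z_1,\dots,z_\ell$ be the marked proper dominators of $v$, in order. By (D1), the marked proper dominators of $z_i$ are $z_0,\dots,z_{i-1}$. Hence $z_i$ is a record if and only if it is a left-to-right maximum of this sequence. The last such maximum is $t(v)$, and the parent of each one other than $s$ is the preceding one. ∎

The next lemma is the analogue for $T$ of the parent property of dominator trees.

**Lemma 3.2.** *For every edge $(u,x)$ with $x\neq s$, the vertex $t(x)$ is an ancestor of $u$ in $T$.*

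*Proof.* By (D2), $t(x)$ dominates $u$. It is a record, so Lemma 3.1 applies. ∎

Unlike the dominator tree, the record tree is shallow and seldom changes.

**Lemma 3.3.** *With high probability, for some $h=O(\log N)$, the height of $T$ is always less than $h$ and each vertex changes its parent at most $h$ times.*

*Proof.* The depth of $v$ is the number of left-to-right maxima of the sequence in the proof of Lemma 3.1. That sequence does not depend on the ranks.

For the second claim, take the marked proper dominators of $x$ at the moment $x$ joins the graph. Order them by the time at which they cease to dominate $x$, latest first, breaking ties by name. Those that never cease come first. By (D4), the marked proper dominators of $x$ at any later time form a prefix of this sequence. So every value taken by $t(x)$ is a left-to-right maximum.

Both claims follow from Lemma 2.1 and a union bound over all vertices and times. ∎

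## 4 Updating the record tree after an edge insertion

Let $(a,b)$ be the inserted edge. Its tail $a$ belongs to the flow graph, and its head $b$ may be new. Unprimed symbols refer to the state before the insertion, and primed symbols to the state after it. Edges entering $s$ do not affect domination and are discarded.

**Initialization and new vertices.** Initially $T$ consists of $s$. If $b$ is new, its proper dominators are the dominators of $a$. We set $t'(b)=a$ if $a$ is a record, and $t'(b)=t(a)$ otherwise. No other parent changes.

**High-level overview of the update.** Suppose now that $b$ is not new. A vertex $x$ is *affected* if $t'(x)\ne t(x)$. Let $A$ be the set of affected vertices, and let $\mathrm{vol}(A)$ be the number of edges of $G'$ whose head is in $A$.

We find $A$ by a search that touches only edges entering vertices of $A$. We then compute the new parents from the dominator tree of a small auxiliary graph. Both steps rely on an index of the edges, which we describe first.

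### 4.1 Indexing the edges

Let $T^+$ be the tree obtained from $T$ by adding, for each edge $(u,x)$, a leaf with parent $u$ and with *key* $t(x)$. By Lemma 3.2, the key of a leaf is one of its ancestors.

We modify this tree by *cutting* a node from its parent and by *linking* a root to a parent. During an update all cuts precede all links, and a leaf changes its key only while it is isolated. Thus the current forest is a subforest of $T^+$ during the cuts, and a subforest of $(T')^+$ during the links.

For the leaf $c$ of an edge, let $K(c)$ consist of its key. For a vertex $c$, let
$$K(c)=\Big(\bigcup_{c'\text{ a current child of }c}K(c')\Big)\setminus\{c\}.$$
So $K(c)$ contains the key of a leaf below $c$ exactly when that key is not on the path from the leaf up to $c$. Every element of $K(c)$ is therefore a proper ancestor of $c$ in $T^+$ (during the links, in $(T')^+$). Hence $|K(c)|\le h$.

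**Lemma 4.1.** *The sets $K(c)$ can be maintained in $O(h^2)$ time per link or cut. Given $p\in K(c)$, a leaf below $c$ with key $p$ can be found in $O(h^2)$ time.*

*Proof.* Store $K(c)$ as a list sorted by rank. For each $p\in K(c)$, keep a doubly linked *bucket* of the children $c'$ with $p\in K(c')$. Each child keeps pointers to its entries in the buckets of its parent.

A link or cut of $c$ inserts $c$ into, or deletes it from, at most $h$ buckets of its parent. The keys whose buckets become nonempty or empty enter or leave the parent's set, and we propagate these changes upward. Each of the at most $h$ levels takes $O(h)$ time, by merging sorted lists.

To find a leaf with key $p$, start at $c$ and repeatedly move to the first child in the bucket of $p$. ∎

### 4.2 Finding the affected vertices

A *candidate* is a proper ancestor of $b$ in $T$ that is not an ancestor of $a$. The candidates form a lowest segment of the proper ancestors of $b$, and can be flagged in $O(h)$ time.

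**Lemma 4.2.** *A vertex $x$ is affected if and only if $p=t(x)$ is a candidate and $G$ has a path from $b$ to $x$ all of whose vertices are proper descendants of $p$ in $T$.*

*Proof.* By (D4), $x$ is affected exactly when $p$ ceases to dominate it. Recall that $T(p)=D(p)$.

Suppose that $G'$ has a simple path from $s$ to $x$ that avoids $p$. It must use $(a,b)$, and its other edges belong to $G$. The part from $s$ to $a$ shows that $a\notin D(p)$. Every vertex on the part from $b$ to $x$ lies in $D(p)\setminus\{p\}$, since otherwise $G$ itself would have a path from $s$ to $x$ avoiding $p$. This includes $b$, so $p$ is a candidate.

Conversely, if $p$ is a candidate, then $G$ has a path from $s$ to $a$ avoiding $p$. Extending it by $(a,b)$ and the given path shows that $p$ no longer dominates $x$. ∎

If there is no candidate, then $A=\emptyset$. Otherwise we run the following procedure. To *discover* a vertex $x$ means to put it in a queue and to cut the leaves of all edges of $G$ entering $x$.

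> **Algorithm 1: Find-Affected**$(a,b)$
> 1. Discover $b$.
> 2. While the queue is nonempty, remove a vertex $c$ from it and perform step 3.
> 3. While $K(c)$ contains a candidate $p$, find a leaf below $c$ with key $p$, say that of the edge $(u,x)$, and discover $x$.

**Lemma 4.3.** *Algorithm 1 discovers exactly the affected vertices, in $O(h^2\,\mathrm{vol}(A))$ time.*

*Proof.* We first show by induction that every discovered vertex satisfies the condition of Lemma 4.2. This holds for $b$, because $t(b)$ is a candidate whenever any candidate exists.

Suppose $x$ is discovered from $c$ through the edge $(u,x)$. Then $p=t(x)$ is a candidate and a proper ancestor of $c$, and $u\in T(c)$. By induction, $b$ reaches $c$ through proper descendants of $t(c)$, which are proper descendants of $p$. If $u\ne c$, then $c$ is a record, and by (D3) it reaches $u$ inside $T(c)$. Appending $(u,x)$ gives the required path.

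Now let $x$ be affected, let $p=t(x)$, and let $b=v_0,v_1,\dots,v_\ell=x$ be a path as in Lemma 4.2. We claim that each $v_i$ lies in $T(c)$ for some discovered proper descendant $c$ of $p$. For $i=0$ take $c=b$.

Suppose that $v_i\in T(c)$, and put $q=t(v_{i+1})$. Then $q\in T(p)$, and $q$ is an ancestor of $v_i$ by Lemma 3.2. There are two cases.

- If $q\in T(c)$, then $v_{i+1}\in T(c)$.
- Otherwise $q$ is a proper ancestor of $c$. Since $t(c)$ is a candidate, $q$ is a proper ancestor of $b$. Since $q$ also lies in $T(p)$, it is a candidate. If $v_{i+1}$ were never discovered, the leaf of $(v_i,v_{i+1})$ would stay below $c$ and keep $q$ in $K(c)$. Then step 3 could not have ended for $c$. So $v_{i+1}$ is discovered, and we take it as the new $c$.

This proves the claim. Since $x$ is a child of $p$, the claim for $i=\ell$ forces $c=x$.

Finally, the leaves of edges entering discovered vertices have been cut, so every iteration of step 3 discovers a new vertex. The time bound follows from Lemma 4.1. ∎

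### 4.3 Computing the new parents

Suppose $A\neq\emptyset$. Let $W$ consist of the vertices of $A$, the tails of the edges of $G'$ with head in $A$, and all ancestors in $T$ of these vertices. The *auxiliary graph* $J$ has vertex set $W$, the same marks and ranks as $G'$, and the following edges:

- for each $x\in A$, all edges of $G'$ entering $x$;
- for each $x\in W\setminus A$ other than $s$, the single edge $(t(x),x)$.

The graph $J$ has size $O(h\,\mathrm{vol}(A))$ and can be built within this time.

**Lemma 4.4.** *$J$ is a flow graph with start vertex $s$. For every $x\in A$, the marked proper dominator of $x$ in $J$ of highest rank is $t'(x)$.*

*Proof.* Let $P$ be a path in $G'$ that starts at $s$. We claim that each vertex $v\in W$ on $P$ is reachable from $s$ in $J$ using only vertices of $P$. Use induction along $P$, and let $v\ne s$.

- If $v\in A$, its predecessor on $P$ is in $W$, and the edge between them is in $J$.
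- If $v\notin A$, then $t(v)=t'(v)$ properly dominates $v$ in $G'$. So it occurs earlier on $P$, and $(t(v),v)$ is in $J$.

The claim shows that $J$ is a flow graph, and that every dominator of $x$ in $J$ dominates $x$ in $G'$. It remains to show that $z=t'(x)$ lies on every path from $s$ to $x$ in $J$. This is clear if $z=s$.

Otherwise, take such a path. Let $v$ be its first vertex in $D'(z)$, and let $u\notin D'(z)$ be the predecessor of $v$. Suppose $v\ne z$.

- If $v\in A$, then $(u,v)$ is an edge of $G'$, and (D2) gives $u\in D'(z)$.
- If $v\notin A$, then $u=t'(v)$. As $z$ is a record of $G'$, it is a proper ancestor of $v$ in $T'$ by Lemma 3.1. Hence $u\in T'(z)=D'(z)$.

Both cases are contradictions, so $v=z$. ∎

We compute the dominator tree of $J$ and read off the values $t'(x)$ in one top-down traversal. We then cut every vertex of $A$ from its old parent, and afterwards link each to its new parent. Finally, we give the leaves of the edges entering vertices of $A$ their new keys and link them.

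In every case the update also links a leaf for $(a,b)$. If $b$ is new, it links $b$ as well.

**Theorem 4.5.** *The record tree of a flow graph that grows to $M$ edges and at most $N$ vertices can be maintained in $O(M\log^3N)$ total time and $O(M\log N)$ space, with high probability.*

*Proof.* By Lemmas 4.1, 4.3 and 4.4, an insertion is processed correctly in $O\big((1+\mathrm{vol}(A))\log^2N\big)$ time. By Lemma 3.3, each vertex is affected $O(\log N)$ times. Hence the sum of $\mathrm{vol}(A)$ over all insertions is $O(M\log N)$. Each node of $T^+$ stores $O(h)$ keys and pointers. ∎

## 5 Answering queries for all pairs

We return to a general digraph $G$ and maintain two families of record trees.

- The *vertex family* works on $G$, with all vertices marked.
- The *edge family* works on the graph in which each edge $e=(a,b)$ is replaced by a node $e$ and two edges $(a,e)$ and $(e,b)$. Only the nodes that represent edges are marked.

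Each family has one record tree for every source $u\in V$. All trees of a family use the same ranks, except that each treats its own source as having rank $-\infty$. We take $N=n+m\le n^2$ and discuss the two families together.

The flow graph of $u$ is the subgraph reachable from $u$. When an edge is inserted whose tail is already in this flow graph, we put the edge in a queue. We pass the queued edges one at a time to the algorithm of Section 4. Whenever the head of such an edge is new, we give it the next *arrival number* of $u$ and queue its outgoing edges. Each edge is passed at most once per source, in an order that does not depend on the ranks.

Let $u\in V$, and let $v$ be a node reachable from $u$. Let $S(u,v)$ be the sequence of marked nodes other than $u$ and $v$ that lie on all paths from $u$ to $v$, in the order given by (D1). We take $S(u,u)$ to be empty. For $v\ne u$, the parent $t_u(v)$ of $v$ in the record tree of $u$ is the highest-ranked element of $S(u,v)$, or $u$ if this sequence is empty.

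For a marked node $c$, put $c^+=c$ in the vertex family. In the edge family, let $c^+$ be the head of the edge $c$.

**Lemma 5.1.** *The arrival numbers of $u$ increase along $S(u,v)$. For every $c\in S(u,v)$, the sequence $S(u,v)$ is the concatenation of $S(u,c)$, $c$ and $S(c^+,v)$.*

*Proof.* By (D1), the elements before $c$ form $S(u,c)$. Each of them lies on the path by which $c$ first became reachable from $u$, so it arrived before $c$.

Let $z\notin\{c,v\}$ be marked. If $z$ lies on every path from $c$ to $v$, then it follows $c$ on every simple path from $u$ to $v$. Conversely, suppose $z\in S(u,v)$ follows $c$. Then some path from $u$ to $c$ avoids $z$, so no path from $c$ to $v$ can avoid $z$.

Thus the elements after $c$ are the marked nodes other than $c$ and $v$ on all paths from $c$ to $v$. These form $S(c^+,v)$, since in the edge family $c^+$ is unmarked and is the only successor of $c$. ∎

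Define a binary tree $B(u,v)$ as follows. It is empty if $S(u,v)$ is empty. Otherwise its root is $c=t_u(v)$, its left subtree is $B(u,c)$, and its right subtree is $B(c^+,v)$. We do not store this tree. Each step of a walk down it takes one lookup in some record tree.

**Lemma 5.2.** *The in-order traversal of $B(u,v)$ is $S(u,v)$. With high probability, all these trees have height $O(\log n)$ at all times.*

*Proof.* The first claim follows from Lemma 5.1 by induction. The root of every subtree is its highest-ranked element. So every ancestor of a node $z$ is a left-to-right maximum of one of the two sequences obtained by reading $S(u,v)$ outward from $z$. Apply Lemma 2.1 and a union bound. ∎

### 5.1 Separators and dominators

We first check in constant time that $u$ reaches $v$. We may assume that $u\ne v$ and $z\notin\{u,v\}$.

*Query (1).* We must decide whether $z\in S(u,v)$. If $z$ has no arrival number for $u$, it is not. Otherwise we search for $z$ in $B(u,v)$, comparing arrival numbers of $u$. By Lemmas 5.1 and 5.2, this is an ordinary search in a binary search tree of height $O(\log n)$.

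*Query (2).* Traverse $B(u,v)$ in order.

*Query (3).* By Menger's theorem, two edge-disjoint paths exist if and only if no edge separates $u$ from $v$. Two internally vertex-disjoint paths exist if and only if neither an edge nor a vertex does. So it suffices to test whether $t_u(v)=u$ in one or both families.

*Query (4).* We use the vertex family. The parent of $v$ in the dominator tree rooted at $u$ is the rightmost node of $B(u,v)$, or $u$ if that tree is empty.

For the nearest common ancestor of $v$ and $w$, first test whether $v$ dominates $w$; if so, return $v$. Otherwise, the elements of $S(u,v)$ that dominate $w$ form a prefix of $S(u,v)$. We find the last of them by one descent in $B(u,v)$, asking query (1) at each node. If the prefix is empty, we return $u$.

### 5.2 Reporting paths

Let $G_i$ be the graph after $i$ insertions. For each entry $t_u(v)$ we keep its $O(\log n)$ past values with time stamps, and the time at which $u$ first reached $v$. Query (1) can then be asked about any $G_i$ in $O(\log^2n)$ time.

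To answer query (5), return the empty path if $u=v$. Otherwise use binary search to find the least $i$ such that $u$ reaches $v$ in $G_i\setminus z$. Let $(a,b)$ be the $i$-th inserted edge. It lies on every path from $u$ to $v$ in $G_i\setminus z$. Hence $u$ reaches $a$, and $b$ reaches $v$, in $G_{i-1}\setminus z$.

We report these two paths recursively, with $(a,b)$ between them. Both lie in $G_{i-1}\setminus z$, so by the minimality of $i$ they share no vertex. The result is therefore a simple path. Each binary search takes $O(\log^3n)$ time and outputs one edge.

**Theorem 5.3.** *A digraph with $n$ vertices can be maintained under $m\ge n$ edge insertions in $O(mn\log^3n)$ total time and $O(mn\log n)$ space, so that after each insertion queries (1)–(5) are answered within the bounds of Section 1. The answers are always correct. The time and space bounds hold with high probability, even if the insertions depend on the answers to earlier queries.*

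*Proof.* Apply Theorem 4.5 to the $2n$ record trees, each of which receives $O(m)$ edges, and take a union bound. The queries are answered as above. No correctness argument used the distribution of the ranks.

Every answer, including the path reported in query (5), is determined by the sequence of insertions alone. An adversary who sees only the answers therefore produces a sequence that is independent of the ranks. ∎

The entries $t_u(v)$ also form an explicit table with one separator for every separated pair. In the edge family this is a *2-reachability closure* in the sense of [7]. If this table is shown to the user, the time bounds require the insertions to be fixed in advance.

## 6 Lower bounds

We first show that Theorem 5.3 cannot be obtained by maintaining the dominator trees themselves.

**Lemma 6.1.** *There is a sequence of $O(n)$ edge insertions that causes $\Omega(n^3)$ parent changes in the $n$ dominator trees.*

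*Proof.* Take vertices $u_1,\dots,u_k$, $x_1,\dots,x_k$, $w_1,\dots,w_k$ and $q$, where $n=3k+1$. Insert the path $x_1,\dots,x_k,q$. For every $i$, insert the edges $(u_i,x_1)$, $(x_k,w_i)$ and $(q,w_i)$. Then insert $(x_j,q)$ for $j=k-1,\dots,1$.

After the insertion of $(x_j,q)$, the parent of every $w_i$ in the dominator tree of every $u_{i'}$ is $x_j$. So each of these $k-1$ insertions changes at least $k^2$ parents. ∎

Next, the update time is conditionally optimal already for one source. The following result assumes the online matrix-vector (OMv) conjecture [13].

**Theorem 6.2** ([8, Theorem 7.1]). *Let $\delta\in(0,1/2]$ and $\epsilon>0$ be constants, and let $m=\Theta(n^{1/(1-\delta)})$. Unless the OMv conjecture is false, no algorithm with polynomial preprocessing time maintains a dominator tree under insertions in total time $(mn)^{1-\epsilon}$ while answering queries "is $x$ the parent of $y$?" in time $m^{\delta-\epsilon}$.*

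Query (4) answers these questions. So under the OMv conjecture, at each of these densities, the total update time of Theorem 5.3 cannot be improved by a polynomial factor while keeping its query times. In this sense, maintaining all $n$ dominator trees is no harder than maintaining one.
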